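\documentclass[11pt, oneside]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newtheorem{case}{Case}

\def\sm{\setminus}
\def\K{\vec{K}}
\def\sD{\mathsf{D}}
\def\sH{\mathsf{H}}
\def\sC{\mathsf{C}}

\begin{document}

\title{The minimum degree forcing a complete digraph immersion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every simple Eulerian digraph of minimum degree at least $16t$ immerses the complete digraph on $t$ vertices. A linear bound was previously known only with an unspecified constant. We also show that the trivial lower bound $t-1$, which is exact for $t\le 4$, is not even asymptotically correct: for some $\varepsilon>0$ and all large $t$, minimum degree $(1+\varepsilon)t$ does not force such an immersion.
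\end{abstract}

\section{Introduction}

Our digraphs are finite, and parallel edges and loops are permitted unless we say otherwise. A digraph is \emph{simple} if it has no loops and no two edges with the same tail and the same head. It is \emph{Eulerian} if at each vertex the indegree equals the outdegree, and this common value is the \emph{degree} of the vertex. Connectivity plays no role below. We write $\K_t$ for the simple digraph on $t$ vertices in which every ordered pair of distinct vertices is an edge.

A digraph $D$ \emph{immerses} $\K_t$ if there are $t$ vertices of $D$, the \emph{terminals}, and edge-disjoint directed paths joining each terminal to each other terminal. The paths may pass through terminals. To \emph{split off} two edges $uv$ and $vw$ is to replace them by a new edge $uw$. To split off the vertex $v$ \emph{completely} is to do this along a pairing of its in-edges with its out-edges, and then delete $v$. If the result of such operations immerses $\K_t$, then so does the original digraph.

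Large in- and outdegrees alone do not force an immersion of $\K_3$ (see \cite{DMMS}), but the situation is different for Eulerian digraphs. Let $f(t)$ be the least integer such that every simple Eulerian digraph of minimum degree at least $f(t)$ immerses $\K_t$. DeVos, McDonald, Mohar and Scheide \cite{DMMS} introduced this function, proved that
\[ t-1\le f(t)\le t(t-1), \]
and showed that the lower bound is exact for $t\le4$. Gir\~ao and Letzter \cite{GL} then proved that $f(t)\le\alpha t$ for an absolute constant $\alpha$. Their proof uses sublinear expanders and the corresponding theorem for undirected graphs, and it leaves $\alpha$ unspecified. We know of no later improvement. Our first result gives a small explicit constant, by an argument whose main tool is duality for minimum cost flows.

\begin{theorem}\label{thm:upper}
Every simple Eulerian digraph of minimum degree at least $16t$ immerses $\K_t$.
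\end{theorem}

The best statement one could hope for is that $f(t)=t-1$ for all $t$ or, failing that, that $f(t)=(1+o(1))t$. Our second result shows that both are false.

\begin{theorem}\label{thm:lower}
There is a constant $\varepsilon>0$ such that, for every sufficiently large $t$, some simple regular digraph of degree at least $(1+\varepsilon)t$ does not immerse $\K_t$.
\end{theorem}

Thus $(1+\varepsilon)t<f(t)\le16t$ for large $t$. We do not determine the correct constant, and the value of $\varepsilon$ given by our proof is very small.

For comparison, let $g(t)$ be the least minimum degree which forces an immersion of $K_t$ in a simple undirected graph. The bound $g(t)\le200t$ of DeVos, Dvo\v{r}\'ak, Fox, McDonald, Mohar and Scheide \cite{DDFMMS} was lowered to $11t+7$ by Dvo\v{r}\'ak and Yepremyan \cite{DY}, and to $7t+7$ by Gauthier, Le and Wollan \cite{GLW}. An example of Seymour and its generalizations (see \cite{DDFMMS}) show that $g(t)\ge t$ for large $t$, and Dvo\v{r}\'ak and Yepremyan asked whether minimum degree $t$ always suffices. Theorem~\ref{thm:lower} answers the Eulerian analogue of their question in the negative.

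Section~\ref{sec:ex} contains the examples for Theorem~\ref{thm:lower}. Like Seymour's example, they are complements of sparse regular graphs, but the obstruction is a shortage of edges and not a parity condition, so it survives when vertices are blown up. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}. We split off vertices one at a time and extract a dense configuration when this fails, as in \cite{DDFMMS,DY}, and we allow one exceptional vertex of low degree, as in \cite{DMMS}. The new ingredient is to permit parallel edges and charge a convex price for them. Since an edge has two ends, removing an average vertex removes twice its share of the total price, and the surplus pays for the parallel edges that the splitting creates.

\section{Examples}\label{sec:ex}

We start with a bipartite graph $G$, each side of which is a copy of $\{1,\dots,7\}\times\{0,1\}$. Call the pairs $(1,2)$, $(1,3)$, $(2,1)$ and $(3,1)$ \emph{crossed}. Join $(p,\alpha)$ on the first side to $(q,\beta)$ on the second side if $(p,q)$ is crossed and $\alpha\ne\beta$, or if $(p,q)$ is not crossed and $\alpha=\beta$. Let $G_m$ be obtained from $G$ by replacing each vertex by $m$ vertices and each edge by a copy of $K_{m,m}$.

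\begin{observation}\label{obs:gadget}
The graph $G_m$ is $7m$-regular, has $14m$ vertices on each side, and has an automorphism exchanging the sides. Its first side has a partition into sets $W_0,W_1$ of size $7m$ such that the following hold for $\alpha=0,1$.
\begin{enumerate}
\item There are $4m$ vertices whose neighbourhood is $W_\alpha$.
\item There are $2m$ vertices with the same neighbourhood $W'_\alpha$, where $|W'_\alpha\sm W_\alpha|=m$.
\end{enumerate}
\end{observation}

\begin{proof}
The first sentence is clear from the definition. Let $W_\alpha$ consist of the copies of the vertices $(p,\alpha)$ on the first side. For property 1 take the copies of $(q,\alpha)$ on the second side with $q\ge4$, and for property 2 take those with $q\in\{2,3\}$.
\end{proof}

Let $N$ be a large integer and let $k$ be a positive multiple of $14$. Put $h=Nk$, $m=h/14$ and $r=7m$, and let
\[ V=\{(i,j,l): 0\le i,j\le N,\ i\ne j,\ 1\le l\le k\},\qquad n=|V|=(N+1)h. \]
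Let $X_i$ be the set of triples with first coordinate $i$, and $Y_i$ the set of those with second coordinate $i$. These sets have size $h$, and we have $X_i\cap Y_i=\emptyset$ and $|X_i\cap Y_j|\le k=14m/N$. For each $i$, place a copy of $G_m$ with first side $X_i$ and second side $Y_i$, in any way, and direct its edges from $X_i$ to $Y_i$. The union of these copies is a simple $r$-regular digraph $H$. Our example is the complement $D$ of $H$, a simple regular digraph of degree $n-r-1$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\eta=\lfloor m/N^2\rfloor$ and $t=n-r-\eta$, so that $D$ has degree $t-1+\eta$. We show that $D$ does not immerse $\K_t$ if $N$ exceeds some absolute constant. This suffices. Indeed, for fixed $N$ we have $\eta\ge t/(14(N+1)N^2)-1$, and as $k$ varies the values of $t$ are unbounded and have bounded gaps. An arbitrary large order is then handled by the example for the largest of these values not exceeding it.

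All constants implicit in our $O(\cdot)$ notation are independent of $N$ and $k$. Note that $n\eta=O(m^2/N)$. Suppose that $D$ immerses $\K_t$. Let $R$ be the set of vertices which are not terminals, and put $\rho=|R|=r+\eta$.

Call a path of the immersion \emph{clean} if all its internal vertices are in $R$. A terminal uses $t-1$ of its out-edges for the paths starting there, so it is internal to at most $\eta$ paths. Hence at most $n\eta$ paths are not clean. Among the paths whose ends form an edge of $H$ from $X_i$ to $Y_i$, let $\mathcal P_i$ be the set of clean ones and let $u_i$ be the number of others. Let $c_i$ be the number of edges which have both ends in $R$ and lie on a path of $\mathcal P_i$. Then
\begin{equation}\label{eq:budget}
\sum_i c_i\le\rho^2\qquad\text{and}\qquad \sum_i u_i\le n\eta .
\end{equation}
Put $x_i=|R\cap X_i|$ and $y_i=|R\cap Y_i|$, so that $\sum x_i=\sum y_i=\rho$.

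\begin{claim}\label{cl:cost}
For every $i$ we have $c_i\ge x_i(\rho-x_i)+y_i(\rho-y_i)-2h\eta-2u_i$.
\end{claim}

Write $x=x_i$, $y=y_i$, $S=R\cap X_i$ and $S'=R\cap Y_i$. Let $e\le xy$ be the number of edges of $H$ from $S$ to $S'$. Then
\[ |\mathcal P_i|=r(h-x-y)+e-u_i. \]
Define $\sigma$ on $R$ to be $1$ on $S$, to be $-1$ on $S'$, and to be $0$ elsewhere. Each $P\in\mathcal P_i$ has an internal vertex. Let $z_P$ be its first internal vertex and $z'_P$ its last.

The first edges of these paths are distinct and go from $X_i\sm S$ to $R$. In $D$ there are $(h-x)(\rho-x-y)$ edges from $X_i\sm S$ to $R\sm(S\cup S')$, and $(h-x)y-(ry-e)$ edges from $X_i\sm S$ to $S'$. Therefore
\[ \sum_P\bigl(1-\sigma(z_P)\bigr)\le(h-x)(\rho-x+y)-2ry+2e. \]
The same count for last edges gives
\[ \sum_P\bigl(1+\sigma(z'_P)\bigr)\le(h-y)(\rho-y+x)-2rx+2e. \]
Along an edge of $D$ inside $R$ the function $\sigma$ drops by at most $1$, except on the $xy-e$ edges from $S$ to $S'$, where it drops by $2$. Hence
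\[ \sum_P\bigl(\sigma(z_P)-\sigma(z'_P)\bigr)\le c_i+xy-e. \]
The three left sides add up to $2|\mathcal P_i|$. Rearranging the sum of the three inequalities gives
\[ c_i\ge x(\rho-x)+y(\rho-y)+(xy-e)-2h\eta-2u_i, \]
which proves the claim.

Reversing all edges and exchanging the first two coordinates gives another instance of our construction. So we may assume that $x_0$ is the largest of all the numbers $x_i$ and $y_i$.

\begin{claim}\label{cl:star}
We have $\rho-x_0=O(m/N)$, $y_0=O(m/N)$ and $c_0=O(m^2/N)$.
\end{claim}

Summing Claim~\ref{cl:cost} over $i$ and using \eqref{eq:budget}, we obtain
\[ \sum_i(x_i^2+y_i^2)\ge\rho^2-4n\eta. \]
The left side is at most $2\rho x_0$, so $x_0\ge3m$ when $N$ is large. The left side also counts the ordered pairs in $R$ which agree in the first coordinate, together with those which agree in the second. At most $\rho k$ pairs are counted twice. At least $(\rho-x_0)(x_0-k)$ pairs are not counted, since each vertex of $R\sm X_0$ shares a coordinate with at most $k$ vertices of $X_0$. It follows that
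\[ (\rho-x_0)(x_0-k)\le\rho k+4n\eta=O(m^2/N), \]
and so $\rho-x_0=O(m/N)$. Consequently $y_i\le k+\rho-x_0=O(m/N)$ for every $i$. Now Claim~\ref{cl:cost} gives
\[ \sum_{i\ne0}c_i\ge(\rho-y_0)\bigl(\rho-\max_i y_i\bigr)-4n\eta\ge\rho^2-O(m^2/N), \]
and the bound on $c_0$ follows from \eqref{eq:budget}.

\begin{claim}\label{cl:twin}
Suppose that all vertices of a nonempty set $Q\subseteq Y_0$ have the same inneighbourhood $W$ in $H$, and let $\ell=|W\sm R|$. Then $\ell(|Q|-\ell)\le O(m^2/N)$.
\end{claim}

The immersion has at least $\ell(|Q|-y_0)$ paths from $W\sm R$ to $Q\sm R$. At most $u_0$ of them are not clean, and at most $c_0$ are clean with two or more internal vertices. Each remaining path has a single internal vertex. This vertex lies in $R\sm W$, since $D$ has no edge from $W$ to $Q$. As $|R\sm W|=\ell+\eta$, there are at most $\ell(\ell+\eta)$ possible first edges for these paths. Thus $\ell(|Q|-\ell)\le c_0+u_0+\ell(y_0+\eta)$, and Claim~\ref{cl:star} finishes the argument.

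\medskip

We now apply Observation~\ref{obs:gadget} to the copy of $G_m$ between $X_0$ and $Y_0$. We have $|X_0\sm R|=7m+O(m/N)$, so for large $N$ there is an $\alpha$ with $|W_\alpha\sm R|\le15m/4$. Claim~\ref{cl:twin}, with $|Q|=4m$, improves this to $|W_\alpha\sm R|=O(m/N)$. Then also $|R\sm W_\alpha|=O(m/N)$, and hence $|W'_\alpha\sm R|=m+O(m/N)$. A second application of Claim~\ref{cl:twin}, with $|Q|=2m$, yields $m^2\le O(m^2/N)$. This is false for large $N$.
\end{proof}

\section{A linear bound}\label{sec:upper}

We first describe the configuration that we shall look for. The passage from a one-way bipartite structure to a complete digraph by means of return paths is also used in \cite{GL}. The edge-colouring below lets us do it without loss.

\begin{lemma}\label{lem:hub}
Let $D$ be an Eulerian digraph, let $T$ be a set of $t$ vertices, and let $k(u)$, for $u\in V(D)$, be nonnegative integers with sum at least $t$. If every vertex $u$ sends at least $k(u)$ edges to each vertex of $T\sm\{u\}$, then $D$ immerses $\K_t$. The same holds with all directions reversed.
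\end{lemma}

\begin{proof}
List vertices $u_1,\dots,u_t$ so that each $u$ occurs at most $k(u)$ times. After adding loops, which affects neither hypothesis nor conclusion, we can choose distinct edges $e_{i,w}$ from $u_i$ to $w$ for all $1\le i\le t$ and $w\in T$. Delete these edges. Add a source with $t$ edges to each vertex of $T$, and add a sink with $t$ edges from $u_i$ for each index $i$. Every original vertex again has equal in- and outdegree, so there are $t^2$ edge-disjoint paths from the source to the sink.

We obtain $t^2$ edge-disjoint paths in $D$, possibly trivial, which avoid the edges $e_{i,w}$. Exactly $t$ of them start at each $w\in T$, and exactly $t$ are assigned to each index $i$ and end at $u_i$. Regard them as the edges of a $t$-regular bipartite multigraph between $T$ and $\{1,\dots,t\}$. By K\"onig's theorem this multigraph has a proper edge-colouring with colour set $T$. Extend a path with index $i$ and colour $w'$ by the edge $e_{i,w'}$. The resulting trails are edge-disjoint, and there is one from $w$ to $w'$ for all $w,w'\in T$.
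\end{proof}

Next we define the price of parallel edges. For integers $k$, put
\[ F(k)=\begin{cases}0&\text{if }k\le0,\\ k&\text{if }1\le k\le4,\\ 2^{k-2}&\text{if }k\ge4.\end{cases} \]
For integers $l\ge0$, let $\gamma(l)$ be the largest $k$ with $F(k)\le l$, and let $\phi(l)=\gamma(0)+\dots+\gamma(l-1)$. Thus $\phi$ is convex and $\phi(0)=\phi(1)=0$. Finally, for real $L$ put
\[ \psi(L)=\sum_{l\ge0}\max\{L-\gamma(l),0\}. \]
This function vanishes for $L\le0$ and is linear between consecutive integers, and $\psi(k)=F(1)+\dots+F(k)$ for integers $k\ge1$. Its values at $1,\dots,6$ are $1,3,6,10,18,34$, and $\psi(k)=2^{k-1}+2$ for $k\ge3$.

\begin{observation}\label{obs:phi}
Let $l,l'\ge0$ and $k$ be integers, and let $L$ be real.
\begin{enumerate}
\item $Ll\le\phi(l)+\psi(L)$.
\item $\phi(l+l')\le\phi(l)+\phi(l')+\frac43(l+l')$.
\item $\psi(k-2)\le\frac34F(k)$ and $2\psi(k-2)\le F(k)+4$.
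\end{enumerate}
\end{observation}

\begin{proof}
Part 1 holds because $Ll-\phi(l)=\sum_{j<l}(L-\gamma(j))$. For part 2, convexity gives
\[ \phi(l+l')-\phi(l)-\phi(l')\le\sum_{j<l+l'}\bigl(\gamma(j)-\gamma(\lfloor j/2\rfloor)\bigr). \]
The summands are $0,1,1,2,2,2$ and then $1$ forever, so their running average never exceeds $4/3$. Part 3 is immediate for $k\le4$, and for $k\ge5$ we have $\psi(k-2)=F(k)/2+2$ and $F(k)\ge8$.
\end{proof}

For a loopless digraph $D$, let $\mu_D(u,w)$ be the number of edges from $u$ to $w$, and define
\[ \Phi(D)=\sum_{u,w}\phi(\mu_D(u,w)),\qquad \Phi(v)=\Phi(D)-\Phi(D-v)\quad\text{for }v\in V(D). \]
A simple digraph has $\Phi(D)=0$, and always $\sum_v\Phi(v)=2\Phi(D)$. The following lemma is the heart of the proof.

\begin{lemma}\label{lem:split}
Let $t\ge18$ and $d=16t$. Let $D$ be a loopless Eulerian digraph of maximum degree at most $d$, and let $v$ be a vertex of degree $\delta$. Write $a_u=\mu_D(u,v)$ and $b_u=\mu_D(v,u)$, and suppose that $a_u+b_u\le\delta$ for every $u$. Then $v$ can be split off completely to give a loopless digraph $D'$ for which $c=\Phi(D')-\Phi(D-v)$ has the following properties.
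\begin{enumerate}
\item $c\le\Phi(v)+\frac52d+4$.
\item If $\delta=d$ and $D$ does not immerse $\K_t$, then $c\le\max\{d,\Phi(v)-d\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\delta>0$. Let $U$ and $W$ be the sets of inneighbours and outneighbours of $v$. By Hall's theorem and the assumption $a_u+b_u\le\delta$, some pairing of the edges at $v$ creates no loop. Choose such a pairing with $c$ minimum.

This is a minimum cost flow problem with supplies $a_u$ on $U$ and demands $b_w$ on a disjoint copy of $W$. For $u\ne w$ there are $\delta+1$ arcs of capacity one from $u$ to $w$, with costs $\gamma(\mu_D(u,w)+l)$ for $0\le l\le\delta$. Our pairing gives an optimal flow of cost $c$, which uses the cheapest arcs between each pair. The costs are integers, so by the optimality criterion for minimum cost flows (see \cite[Chapter 12]{Sch}) there are integers $p_u$ and $q_w$ such that every used arc from $u$ to $w$ costs at most $p_u+q_w$, and every unused one costs at least $p_u+q_w$. In particular, $c\le\sum a_up_u+\sum b_wq_w$, and $\gamma(\mu_{D'}(u,w))\ge p_u+q_w$ for $u\ne w$.

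Put $M=\max p+\max q$, and define the \emph{depths} $x_u=\max p-p_u$ and $y_w=\max q-q_w$. Our two inequalities become
\begin{gather}
c\le M\delta-\sum_{u\in U}a_ux_u-\sum_{w\in W}b_wy_w,\label{eq:dual}\\
\mu_{D'}(u,w)\ge F(M-x_u-y_w)\qquad\text{for distinct }u\in U,\ w\in W.\label{eq:mult}
\end{gather}
Let $s\ge1$, $L$ and $L'$ be real. Multiply \eqref{eq:dual} by $s$, and apply part 1 of Observation~\ref{obs:phi} to each product $a_u(L-sx_u)$ and $b_w(L'-sy_w)$. This gives
\begin{equation}\label{eq:master}
sc\le\Phi(v)+(sM-L-L')\delta+A+B,
\end{equation}
where $A=\sum_{u\in U}\psi(L-sx_u)$ and $B=\sum_{w\in W}\psi(L'-sy_w)$.

Choose $u^*\in U$ and $w^*\in W$ of depth $0$. Both have degree at most $d$ in $D'$, so \eqref{eq:mult} implies that
\begin{equation}\label{eq:deg}
\sum_{u\in U\sm\{w^*\}}F(M-x_u)\le d\qquad\text{and}\qquad\sum_{w\in W\sm\{u^*\}}F(M-y_w)\le d.
\end{equation}

\setcounter{claim}{0}
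\begin{claim}\label{cl:easy}
Part 1 holds, and part 2 holds unless $2\le M\le6$.
\end{claim}

Since $c\le M\delta$, part 1 holds for $M\le2$ and part 2 holds for $M\le1$. Take $s=1$ and $L=L'=M-2$ in \eqref{eq:master}. Bound the term of $A$ for $w^*$ and the term of $B$ for $u^*$, if present, by $\psi(M-2)$. Bound all other terms using \eqref{eq:deg} and part 3 of Observation~\ref{obs:phi}. We get
\begin{equation}\label{eq:large}
c-\Phi(v)\le(4-M)\delta+\tfrac32d+2\psi(M-2).
\end{equation}
As $d\ge288$, this proves part 1 for $3\le M\le6$. For $M\ge7$ we show that
\[ c-\Phi(v)\le\max\bigl\{\tfrac32d-3\delta+36,\ \tfrac52d-4\delta+4\bigr\}, \]
which implies both parts.

If $M=7$, this follows from \eqref{eq:large}. If $M\ge8$ and $u^*\ne w^*$, then $F(M)\le d$ by \eqref{eq:mult}. So $2\psi(M-2)\le d+4$, and again \eqref{eq:large} suffices. Finally, let $M\ge8$ and $u^*=w^*=z$. In deriving \eqref{eq:master}, use the estimate
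\[ (M-2)a_z\le\phi(a_z)+\psi(5)+(M-7)a_z \]
and the same estimate for $b_z$. Since $a_z+b_z\le\delta$, this replaces the term $2\psi(M-2)$ in \eqref{eq:large} by $36+(M-7)\delta$. The claim follows.

\medskip

From now on, assume that $2\le M\le6$, that $\delta=d$, and that $D$ does not immerse $\K_t$. Let $n_k$ and $n'_k$ be the numbers of vertices of depth $k$ in $U$ and in $W$, respectively. Let $i$ be least with $n_0+\dots+n_i\ge t$, and let $j$ be least with $n'_0+\dots+n'_j\ge t$. Either is taken to be $\infty$ if there is no such index. Reversing all edges if necessary, we may assume that $i\ge j$. Define
\begin{align*}
\sD&=\sum_kF(M-k)\,n_k,& \sH&=\sum_kF(M-j-k)\,n_k,& \sC&=\sum_{k<i}n_k,\\
\sD'&=\sum_kF(M-k)\,n'_k,& \sH'&=\sum_kF(M-i-k)\,n'_k,& \sC'&=\sum_{k<j}n'_k,
\end{align*}
where $F(-\infty)=0$.

\begin{claim}\label{cl:forms}
Each of $\sD,\sD'$ is at most $d+F(M)$, and each of $\sH,\sH',\sC,\sC'$ is at most $d/16-1$. Moreover, $i+j\ge M$.
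\end{claim}

The bounds on $\sD$ and $\sD'$ follow from \eqref{eq:deg}. Those on $\sC$ and $\sC'$ hold by definition, since $d/16=t$. Suppose that $j$ is finite, and let $T$ consist of $t$ vertices of $W$ of depth at most $j$. By \eqref{eq:mult}, each $u\in U$ sends at least $F(M-j-x_u)$ edges of $D'$ to each vertex of $T\sm\{u\}$. As $D'$ is Eulerian and does not immerse $\K_t$, Lemma~\ref{lem:hub} gives $\sH\le t-1$. The bound on $\sH'$ is symmetric. If $i+j<M$, then $\sH\ge n_0+\dots+n_i\ge t$, a contradiction. This proves the claim.

\medskip

It now suffices to choose $s\ge1$, $L$ and $L'$ so that
\begin{equation}\label{eq:goal}
A+B\le\kappa d,\qquad\text{where }\kappa=L+L'-sM+s-2.
\end{equation}
Indeed, \eqref{eq:master} then gives $sc\le(\Phi(v)-d)+(s-1)d$, which implies part 2.

Table~\ref{tab} gives a suitable choice in every case. Each of $A=\sum_k\psi(L-sk)n_k$ and $B=\sum_k\psi(L'-sk)n'_k$ is displayed as its list of nonzero coefficients, starting from $k=0$. Each stated inequality holds coefficient by coefficient. For example, when $M=4$ and $i=j=2$ we have $\sD=4n_0+3n_1+2n_2+n_3$ and $\sH=2n_0+n_1$, so $A=18n_0+6n_1+n_2\le\frac12\sD+8\sH$. In the last row we use $i\ge3$, which follows from $i\ge j$ and $i+j\ge6$. The bound on $A+B$ is obtained from Claim~\ref{cl:forms}. Since $d\ge288$, it is at most $\kappa d$ in every row, so \eqref{eq:goal} holds.
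\end{proof}

\begin{table}[ht]
\centering
\footnotesize
\renewcommand{\arraystretch}{1.4}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|l|l|l|l|l|c}
$M$&case&$s,L,L'$&$A$&$B$&$A+B\le$&$\kappa$\\ \hline
2&$j=0$&$2,4,1$&$(10,3)\le5\sH$&$(1)\le\frac12\sD'$&$\frac{13}{16}d-4$&$1$\\
&$j\ge1$&$3,3,3$&$(6)\le6\sC$&$(6)\le6\sC'$&$\frac34d-12$&$1$\\ \hline
3&$j=0$&$2,6,2$&$(34,10,3)\le12\sH$&$(3)\le\sD'$&$\frac74d-9$&$2$\\
&$j=1$&$\frac52,5,\frac72$&$(18,\frac92)\le9\sH$&$(8,1)\le\frac12\sD'+\frac{13}2\sC'$&$\frac{47}{32}d-14$&$\frac32$\\
&$j\ge2$&$2,4,4$&$(10,3)\le10\sC$&$(10,3)\le10\sC'$&$\frac54d-20$&$2$\\ \hline
4&$j=0$&$1,4,3$&$(10,6,3,1)\le\frac52\sH$&$(6,3,1)\le\frac32\sD'$&$\frac{53}{32}d+\frac72$&$2$\\
&$j=1$&$\frac53,5,\frac{11}3$&$(18,\frac{22}3,\frac73)\le6\sH$&$(\frac{26}3,3,\frac13)\le\sD'+\frac{14}3\sC'$&$\frac53d-\frac{20}3$&$\frac53$\\
&$j=2=i$&$2,5,5$&$(18,6,1)\le\frac12\sD+8\sH$&$(18,6,1)\le\frac12\sD'+8\sH'$&$2d-12$&$2$\\
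&$j=2<i$&$1,3,3$&$(6,3,1)\le\frac52\sH+\sC$&$(6,3,1)\le\frac12\sD'+4\sC'$&$\frac{31}{32}d-\frac{11}2$&$1$\\
&$j\ge3$&$1,3,3$&$(6,3,1)\le6\sC$&$(6,3,1)\le6\sC'$&$\frac34d-12$&$1$\\ \hline
5&$j\le1$&$1,4,4$&$(10,6,3,1)\le\frac52\sH$&$(10,6,3,1)\le\frac32\sD'$&$\frac{53}{32}d+\frac{19}2$&$2$\\
&$j=2$&$1,4,4$&$(10,6,3,1)\le\frac12\sD+2\sH$&$(10,6,3,1)\le\sD'+2\sC'$&$\frac74d+8$&$2$\\
&$j\ge3$&$1,4,4$&$(10,6,3,1)\le\frac12\sD+6\sC$&$(10,6,3,1)\le\frac12\sD'+6\sC'$&$\frac74d-4$&$2$\\ \hline
6&all&$1,5,5$&$(18,10,6,3,1)\le\sD+2\sC$&$(18,10,6,3,1)\le\frac32\sD'$&$\frac{21}8d+38$&$3$
\end{tabular}
\caption{The parameters used to verify \eqref{eq:goal}}
\label{tab}
\end{table}

We need two results of DeVos, McDonald, Mohar and Scheide \cite{DMMS}. The first is the bound $f(t)\le t(t-1)$, which we use only for small $t$. The second, from Section 4 of their paper, says that a simple Eulerian digraph of minimum degree at least $d$ can be turned into a nonempty simple $d$-regular digraph by splitting off edges and passing to subgraphs.

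\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For $t\le17$ we have $t(t-1)\le16t$, so assume that $t\ge18$ and put $d=16t$. Consider nonempty loopless Eulerian digraphs $D$ in which every vertex has degree $d$, apart from at most one \emph{exceptional} vertex of smaller degree. Put $\pi(D)=0$ if there is no exceptional vertex, and
\[ \pi(D)=\tfrac72d+4+9(d-\delta) \]
if there is one of degree $\delta$. Call $D$ \emph{admissible} if
\[ \Phi(D)+\pi(D)\le d\,|V(D)|. \]
Simple $d$-regular digraphs are admissible, so it is enough to prove that every admissible digraph immerses $\K_t$.

Let $D$ be a counterexample with $n=|V(D)|$ minimum. A single vertex has degree $0$ and is not admissible, so $n\ge2$. Let $v$ be the exceptional vertex if there is one, and otherwise let $v$ maximize $\Phi(v)$. Define $\delta$, $a_u$ and $b_u$ as in Lemma~\ref{lem:split}. In each of the following cases, splitting off and deleting edges will produce an admissible digraph $D'$ on $V(D)\sm\{v\}$. This contradicts the choice of $D$.

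\begin{case}
Some vertex $u$ has $e=a_u+b_u>\delta$.
\end{case}

Pair each edge entering $v$ from a vertex other than $u$ with an edge $vu$. Pair each edge leaving $v$ for a vertex other than $u$ with an edge $uv$. This is possible since $\delta-a_u<b_u$ and $\delta-b_u<a_u$. Split off these pairs and delete $v$ with its remaining edges. The resulting digraph $D'$ is the one obtained by identifying $v$ with $u$ and deleting loops. It is Eulerian, and its only exceptional vertex is $u$, of degree $d-(e-\delta)$.

Fewer than $2d$ edges of $D'$ are incident with $u$. Parts 1 and 2 of Observation~\ref{obs:phi}, with $L=9$ and $\psi(9)=258$, therefore give
\[ \Phi(D')-\Phi(D)\le\tfrac83d-\phi(a_u)-\phi(b_u)\le\tfrac83d-9e+516. \]
Whether or not $v$ is exceptional, we have $\pi(D)\ge9(d-\delta)$. Hence
\[ \pi(D')-\pi(D)\le\tfrac72d+4+9(e-d). \]
The total change is at most $520-\frac{17}6d$, which is at most $-d$ because $d\ge288$. So $D'$ is admissible.

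\begin{case}
Case 1 does not apply, and $v$ is exceptional.
\end{case}

Lemma~\ref{lem:split} gives a loopless $d$-regular digraph $D'$. By part 1 of that lemma,
\[ \Phi(D')\le\Phi(D)+\tfrac52d+4\le\Phi(D)+\pi(D)-d\le d(n-1). \]

\begin{case}
Case 1 does not apply, and $D$ is $d$-regular.
\end{case}

Again Lemma~\ref{lem:split} gives a loopless $d$-regular digraph $D'$. By the choice of $v$ we have $\Phi(v)\ge2\Phi(D)/n$, and so
\[ \Phi(D-v)\le(1-2/n)\Phi(D)\le d(n-2). \]
Part 2 of the lemma now shows that
\[ \Phi(D')\le\max\{\Phi(D-v)+d,\ \Phi(D)-d\}\le d(n-1). \qedhere \]
\end{proof}

The constant $16$ is forced in our argument by the two rows of Table~\ref{tab} with $M=4$ and $\kappa\in\{\frac53,2\}$ in which the coefficient of $d$ equals $\kappa$. These rows describe digraphs with many parallel edges, which may arise only as intermediate stages, and we have no reason to think that $16$ is close to the truth. It remains open whether $f(t)/t$ converges and, if so, to what limit.

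\end{document}
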